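\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fnorm}[1]{\lVert#1\rVert_{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the removal lemma for graphs with few 4-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conlon, Fox, Sudakov, and Zhao proved that if a graph on $n$ vertices has $o(n^2)$ $4$-cycles and $o(n^{5/2})$ $5$-cycles, then its triangles and $5$-cycles can all be destroyed by deleting $o(n^{3/2})$ edges. We give a short deduction of this theorem, and of its $5$-partite form, from the ordinary graph removal lemma. One round of random sampling takes the place of the sparse regularity lemma, and the remaining estimates are elementary.
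\end{abstract}

\maketitle

\section{Introduction}

The graph removal lemma, which goes back to Ruzsa and Szemer\'edi~\cite{RSz78} in the case of triangles, is one of the best-known consequences of Szemer\'edi's regularity lemma~\cite{Sze78}. It says that if an $n$-vertex graph has few copies of a fixed graph, then deleting $o(n^2)$ edges is enough to destroy them all. For its history and its many uses, see the survey~\cite{CF13}.

For a graph that has only $o(n^2)$ edges to begin with, this conclusion is empty, and most sparse analogues assume that the graph sits inside a random or pseudorandom host. Conlon, Fox, Sudakov, and Zhao~\cite{CFSZ21} discovered that, for $5$-cycles, a bound on the number of $4$-cycles can play the role of the host. To prove this, they built a sparse regularity method adapted to such graphs. In this paper, we show that their removal lemma has a much shorter proof.

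\vspace{2mm}

\textit{Asymptotic notation.} Statements involving $O(\cdot)$ and $o(\cdot)$ refer to a sequence of graphs whose number of vertices $n$ tends to infinity. They are equivalent to the corresponding $\epsilon$--$\delta$ statements for large $n$, as one sees by considering a sequence of counterexamples.

\subsection{Sparse removal lemmas}

The result we reprove is the main theorem of \cite{CFSZ21}.

\begin{theorem}[{Conlon--Fox--Sudakov--Zhao \cite[Theorem 1.2]{CFSZ21}}] \label{thm:main}
Suppose that a graph $G$ on $n$ vertices contains $o(n^2)$ $4$-cycles and $o(n^{5/2})$ $5$-cycles. Then all triangles and $5$-cycles of $G$ can be destroyed by deleting $o(n^{3/2})$ edges.
\end{theorem}

One consequence drawn in \cite{CFSZ21} is that $3$-uniform hypergraphs of girth at least $6$ have $o(n^{3/2})$ edges. The applications there to linear equations in Sidon sets use a $5$-partite variant \cite[Theorem 1.6]{CFSZ21}, in which all edges join cyclically consecutive parts and only the $4$-cycles between two parts are assumed to be rare. That variant is contained in the case $r = 5$ of the next statement, which our proof gives with a few more lines.

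\begin{theorem} \label{thm:union}
Fix $r \ge 1$. Suppose that a graph $G$ on $n$ vertices contains $o(n^{5/2})$ $5$-cycles and is the edge-disjoint union of $r$ graphs, each with $o(n^2)$ $4$-cycles. Then all triangles and $5$-cycles of $G$ can be destroyed by deleting $o(n^{3/2})$ edges.
\end{theorem}

\emph{Related results.}
The proof in \cite{CFSZ21} reduces Theorem~\ref{thm:main} to a weighted form of the dense removal lemma. The reduction has three ingredients: a sparse weak regularity lemma, proved by an energy increment in the manner of Scott~\cite{Sco11}; a bound on the number of edges in unusually dense pairs of parts; and a cut-norm counting lemma, proved by truncating degrees and codegrees at several scales. N.~Zhang~\cite{Zha26} follows the same route for longer odd cycles. Pascadi~\cite{Pas26} gave a different proof, as part of a more general theory. His counting step is a short matrix inequality, but it rests on a regularity lemma for Schatten norms with partitions of bounded entropy, and dense pairs still have to be controlled.

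Like these proofs, ours is a reduction to the dense removal lemma, here in its plain unweighted form. This is the only result we quote beyond basic linear algebra. The reduction needs no iterative refinement, cut norm, or entropy, and no separate treatment of dense pairs. We bypass, and do not reprove, the more general intermediate statements of these papers, such as \cite[Theorem 3.1 and Proposition 4.2]{CFSZ21}.

\subsection{Outline of the proof}

Pick a few random vertices of $G$, and sort all vertices according to which of the chosen ones they share a neighbor with. Average the adjacency matrix $A$ over this partition to get a matrix $B$. In Section~\ref{sec:model}, we show that $B$ is close to $A$ in operator norm and that the entries of $\sqrt n B$ are bounded in mean square. In Section~\ref{sec:counting}, we deduce that $B$ has few $5$-cycles. In Section~\ref{sec:removal}, we apply the dense removal lemma to the graph of large entries of $B$ and return to $G$ by a union bound.

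\medskip

\emph{Related results.}
Several of the ideas we combine have appeared before. The plan of using a model that is bounded only in mean square parallels Prendiville's Fourier-analytic treatment of Sidon sets~\cite{Pre22}, which builds on Helfgott and de Roton~\cite{HdR11}. Counting cycles through the operator norm is the approach of Pascadi~\cite{Pas26}. The observation that a partition which approximates $A^2$ also approximates $A$ appears, for the cut norm, in work of L.~Zhang, Guo, Liu, Hu, Ma, and Hong~\cite[Appendix A]{ZGLHMH26} on pentagons in triple systems. Partitions generated by random neighborhoods were used in the dense setting by Ishigami~\cite{Ish06} and Tao~\cite{Tao09}, and our variance computation is the column sampling estimate of Frieze, Kannan, and Vempala~\cite{FKV04}. Finally, the averaging that returns us to $G$ is of the kind used by Kr\'al', Serra, and Vena~\cite{KSV09} to pass from graphs to groups.

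\section{A dense model from random sampling} \label{sec:model}

In this section, we construct the partition. The guiding idea is that, although $A$ is sparse, $A^2$ is nearly a $0/1$ matrix, and so it can be treated as a dense graph.

\vspace{2mm}

\emph{Notation and conventions.}
All matrices are real, with rows and columns indexed by an $n$-element vertex set $V$. We write $\norm{X}$ for the operator norm, $\ip{X}{Y} = \sum_{x,y} X(x,y)Y(x,y) = \tr(X^{\top}Y)$, and $\fnorm{X} = \ip{X}{X}^{1/2}$. Both norms are unchanged by transposition, and we freely use the standard facts
\[
\norm{X} \le \fnorm{X}, \qquad
\norm{X}^2 = \norm{X^{\top}X}, \qquad
\fnorm{XY} \le \norm{X}\fnorm{Y}, \qquad
\abs{\tr(XY)} \le \fnorm{X}\fnorm{Y}.
\]
The \emph{averaging matrix} $P$ of a partition of $V$ has $P(x,y) = 1/\abs{U}$ if $x$ and $y$ lie in the same part $U$, and $P(x,y) = 0$ otherwise. It is the orthogonal projection onto the vectors that are constant on each part. The entry $(PXP)(x,y)$ is the average of $X(x',y')$ over all $x'$ in the part of $x$ and all $y'$ in the part of $y$.

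\begin{lemma} \label{lem:square}
From an $n$-vertex graph with $o(n^2)$ $4$-cycles, one can delete $O(n^{4/3})$ edges so that the remaining graph has maximum degree at most $n^{2/3}$ and its adjacency matrix $A$ satisfies
\[
\fnorm{A^2} = O(n) \qquad \text{and} \qquad \norm{A^2 - S} = o(n)
\]
for some symmetric $0/1$ matrix $S$.
\end{lemma}

\begin{proof}
Let $d(x)$ be the degree of $x$ and let $c(x,y)$ be the number of common neighbors of $x$ and $y$. Then
\begin{equation} \label{eq:codegrees}
\sum_{x \ne y} c(x,y)\bigl(c(x,y)-1\bigr) = o(n^2),
\end{equation}
as the sum counts each $4$-cycle eight times. Since $d^2 \le 1 + 2d(d-1)$ and $c \le 1 + c(c-1)$, it follows that
\begin{equation} \label{eq:degrees}
\sum_x d(x)^2 \le n + 2\sum_x d(x)\bigl(d(x)-1\bigr) = n + 2\sum_{x \ne y} c(x,y) = O(n^2).
\end{equation}
Delete all edges at vertices of degree greater than $n^{2/3}$. There are at most $n^{-2/3}\sum_x d(x)^2 = O(n^{4/3})$ of them. From now on, $d$ and $c$ refer to the remaining graph, for which \eqref{eq:codegrees} and \eqref{eq:degrees} still hold.

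Write $A^2 = S + D + E$, where $S$ is the indicator matrix of the pairs $x \ne y$ with $c(x,y) \ge 1$ and $D$ is the diagonal matrix of degrees. Thus $E$ equals $c(x,y) - 1$ on the support of $S$ and vanishes elsewhere. We have $\fnorm{S} \le n$, while $\fnorm{D} = O(n)$ by \eqref{eq:degrees} and $\fnorm{E} = o(n)$ by \eqref{eq:codegrees}. Hence $\fnorm{A^2} = O(n)$ and $\norm{A^2 - S} \le \norm{D} + \fnorm{E} \le n^{2/3} + o(n) = o(n)$.
\end{proof}

The next lemma is the heart of the proof. Part (a) does the job of the sparse regularity lemma, and part (b) that of the bound on dense pairs.

\begin{lemma}[Dense model] \label{lem:model}
Let $A$ be a symmetric matrix such that $\norm{A^2 - S} \le \eta n$ for some symmetric $0/1$ matrix $S$.
\begin{enumerate}
\item[(a)] For every integer $t \ge 1$, there is a partition of $V$ into at most $2^t$ parts such that the averaging matrix $P$ of this partition, or of any refinement of it, satisfies
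\[
\norm{A - PAP}^2 \le 4(t^{-1/4} + \eta)n.
\]
\item[(b)] The averaging matrix $P$ of any partition of $V$ into $k$ parts satisfies
\[
\fnorm{PAP}^2 \le (1 + k\eta)n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Note that $S^2$ is the sum of $ss^{\top}$ over the $n$ columns $s$ of $S$. Choose columns $s_1, \dots, s_t$ independently and uniformly at random, and put
\[
T = \frac{n}{t}\sum_{j=1}^t s_j s_j^{\top}.
\]
Each entry $T(x,y)$ is an average of $t$ independent random variables with values in $[0,n]$ and mean $S^2(x,y)$, so its variance is at most $n^2/t$. Thus $\EE\fnorm{S^2 - T}^2 \le n^4/t$, and we may fix a choice of columns with $\fnorm{S^2 - T} \le t^{-1/2}n^2$.

Partition the vertices $x$ according to the value of $(s_1(x), \dots, s_t(x)) \in \{0,1\}^t$. Let $P$ be the averaging matrix of this partition or of a refinement, and let $Q = I - P$. Each $s_j$ is constant on the parts, so $Qs_j = 0$ and therefore $QT = 0$. As $Q$ is an orthogonal projection,
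\[
\norm{SQ}^2 = \norm{QS^2Q} = \norm{Q(S^2 - T)Q} \le t^{-1/2}n^2,
\]
and in turn
\[
\norm{AQ}^2 = \norm{QA^2Q} \le \norm{SQ} + \norm{A^2 - S} \le (t^{-1/4} + \eta)n.
\]
The claim follows, since $A - PAP = AQ + QAP$ has operator norm at most $2\norm{AQ}$.

(b) We have
\[
\fnorm{PAP}^2 \le \fnorm{AP}^2 = \tr(PA^2) = \ip{P}{S} + \tr\bigl(P(A^2 - S)\bigr).
\]
The first term is at most $n$, because the entries of $P$ are nonnegative and sum to $n$. The second equals $\sum_{i=1}^k u_i^{\top}(A^2 - S)u_i$ for an orthonormal basis $u_1, \dots, u_k$ of the range of $P$, so it is at most $k\eta n$.
\end{proof}

\section{A counting lemma for 5-cycles} \label{sec:counting}

We now check that the model sees the correct number of $5$-cycles. Of the five edges of a cycle, one carries the small operator norm, and the other four are grouped into two pairs and controlled in $\fnorm{\cdot}$. The comparison of traces below is an elementary instance of the method of~\cite{Pas26}.

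\begin{lemma}[Counting] \label{lem:counting}
Let $G$ be an $n$-vertex graph with maximum degree $o(n)$ whose adjacency matrix $A$ satisfies $\fnorm{A^2} = O(n)$. Let $B$ be a symmetric matrix with $\norm{A - B} = o(\sqrt n)$ and $\fnorm{B} = O(\sqrt n)$. Then the number of $5$-cycles in $G$ is $\frac{1}{10}\tr B^5 + o(n^{5/2})$.
\end{lemma}

\begin{proof}
Since $\norm{A} \le \norm{A - B} + \fnorm{B} = O(\sqrt n)$, every $X \in \{B^2, BA, A^2\}$ has $\fnorm{X} = O(n)$. By telescoping,
\[
\tr A^5 - \tr B^5 = \sum_{i=0}^4 \tr\bigl((A - B)B^{4-i}A^i\bigr).
\]
Each product $B^{4-i}A^i$ equals $XY$ for some $X, Y \in \{B^2, BA, A^2\}$, so each summand has absolute value at most $\norm{A - B}\fnorm{X}\fnorm{Y} = o(n^{5/2})$.

Now $\tr A^5$ counts the closed walks $x_1 \dots x_5$ in $G$, and each $5$-cycle accounts for ten of them. Every other closed walk repeats a vertex, so it has $x_i = x_{i+2}$ for some $i$ modulo $5$. With $D$ the diagonal matrix of degrees, the number of these walks is at most
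\[
5\sum_x d(x)A^3(x,x) = 5\ip{DA}{A^2} \le 5\fnorm{DA}\fnorm{A^2}.
\]
This is $o(n^{5/2})$, because $\fnorm{DA}^2 = \sum_x d(x)^3 \le \max_x d(x) \cdot \fnorm{A^2}^2 = o(n^3)$.
\end{proof}

\section{Proofs of the removal lemmas} \label{sec:removal}

We use the following special case of the graph removal lemma (see \cite{CF13,Fox11}).

\begin{theorem}[$C_5$ removal, dense setting] \label{thm:dense}
If a graph on $n$ vertices contains $o(n^5)$ $5$-cycles, then they can all be destroyed by deleting $o(n^2)$ edges.
\end{theorem}

The next proposition isolates what we need from the model. Both of our theorems will follow from it.

\begin{proposition}[Removal] \label{prop:removal}
Let $G$ be an $n$-vertex graph with adjacency matrix $A$, and let $P$ be the averaging matrix of a partition of its vertex set $V$ into $o(\sqrt n)$ parts. Suppose that $B = PAP$ satisfies
\[
\fnorm{B} = O(\sqrt n) \qquad \text{and} \qquad \tr B^5 = o(n^{5/2}).
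\]
Then all triangles and $5$-cycles of $G$ can be destroyed by deleting $o(n^{3/2})$ edges.
\end{proposition}

\begin{proof}
It suffices to show that, for each fixed $\epsilon > 0$, at most $(5\epsilon + o(1))n^{3/2}$ deletions are needed. Let $H$ be the graph on $V$ in which distinct $x$ and $y$ are adjacent if $B(x,y) \ge \epsilon n^{-1/2}$. The entries of $B$ are nonnegative, so $H$ has at most $\epsilon^{-5}n^{5/2}\tr B^5 = o(n^5)$ $5$-cycles. By Theorem~\ref{thm:dense}, deleting $o(n^2)$ edges of $H$ leaves a $C_5$-free graph $H'$.

Set $R(x,y) = 0$ if $xy$ is an edge of $H'$, and $R(x,y) = 1$ otherwise (including when $x = y$). The pairs with $B(x,y) < \epsilon n^{-1/2}$ contribute at most $\epsilon n^{3/2}$ to $\ip{B}{R}$. Every other pair with $R(x,y) = 1$ is a diagonal pair or a deleted edge of $H$. There are $o(n^2)$ of these, so by the Cauchy--Schwarz inequality they contribute at most $o(n)\fnorm{B} = o(n^{3/2})$. Therefore
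\begin{equation} \label{eq:cost}
\ip{A}{PRP} = \ip{B}{R} \le (\epsilon + o(1))n^{3/2}.
\end{equation}

Delete from $G$ each edge $xy$ with $(PRP)(x,y) \ge 1/10$. Every edge appears twice on the left of \eqref{eq:cost}, so this removes at most $(5\epsilon + o(1))n^{3/2}$ edges. Delete also each edge with an endpoint in a part of size at most $20$. Such parts cover $o(\sqrt n)$ vertices, so this removes $o(n^{3/2})$ more.

Suppose that a closed walk $x_1 \dots x_5$ survives. For each $i$, independently choose a uniformly random vertex $y_i$ from the part containing $x_i$. The probability that $y_iy_{i+1}$ is not an edge of $H'$ is $(PRP)(x_i,x_{i+1}) < 1/10$, with indices taken modulo $5$. For each of the ten pairs $i < j$, the probability that $y_i = y_j$ is less than $1/20$. These fifteen probabilities sum to less than $1$, so some choice of $y_1, \dots, y_5$ forms a $5$-cycle in $H'$, a contradiction. Hence no closed walk of length $5$ survives. This rules out $5$-cycles, and also triangles, since a triangle $xyz$ carries the closed walk $x,y,x,y,z$.
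\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After deleting $O(n^{4/3})$ edges, we may assume that $G$ satisfies the conclusion of Lemma~\ref{lem:square}. Put
\[
\eta = \max\{n^{-1/3},\, \norm{A^2 - S}/n\} \qquad \text{and} \qquad t = \lfloor \log_2(1/\eta) \rfloor,
\]
so that $\eta \to 0$ and $t \to \infty$. Lemma~\ref{lem:model} gives a partition into at most $2^t \le 1/\eta \le n^{1/3}$ parts for which $B = PAP$ satisfies $\norm{A - B} = o(\sqrt n)$ and $\fnorm{B}^2 \le 2n$. Since $G$ has $o(n^{5/2})$ $5$-cycles, Lemma~\ref{lem:counting} shows that $\tr B^5 = o(n^{5/2})$. Proposition~\ref{prop:removal} completes the proof.
\end{proof}

For a union of several graphs, we sample in each one and superimpose the partitions.

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Apply Lemma~\ref{lem:square} to each of the $r$ graphs, regarded as a graph on $V(G)$, to obtain matrices $A_i$ and $S_i$. What remains of $G$ has maximum degree at most $rn^{2/3}$ and adjacency matrix $A = A_1 + \dots + A_r$. Since
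\[
\fnorm{A_iA_j}^2 = \tr(A_i^2A_j^2) \le \fnorm{A_i^2}\fnorm{A_j^2} = O(n^2)
\]
for all $i$ and $j$, we have $\fnorm{A^2} = O(n)$.

Let $\eta$ be the largest of $n^{-1/3}$ and the numbers $\norm{A_i^2 - S_i}/n$, and let $t = \lfloor r^{-1}\log_2(1/\eta) \rfloor$. Apply Lemma~\ref{lem:model}(a) to each $A_i$, and let $P$ be the averaging matrix of the common refinement of the $r$ partitions. This refinement has at most $2^{rt} \le 1/\eta \le n^{1/3}$ parts, so the lemma gives $\norm{A_i - PA_iP} = o(\sqrt n)$ and $\fnorm{PA_iP}^2 \le 2n$ for every $i$. By the triangle inequality, $B = PAP$ satisfies $\norm{A - B} = o(\sqrt n)$ and $\fnorm{B} = O(\sqrt n)$. We conclude by Lemma~\ref{lem:counting} and Proposition~\ref{prop:removal}, as before.
\end{proof}

\begin{remark}
The $5$-partite statement \cite[Theorem 1.6]{CFSZ21} is given in $\epsilon$--$\delta$ form for all $n$, and asks only that the $5$-cycles be destroyed. Theorem~\ref{thm:union} yields it for $n \ge n_0(\epsilon)$. To cover smaller $n$, also require $\delta n_0^{5/2} < 1$, so that these graphs have no $5$-cycles at all.
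\end{remark}

\end{document}
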